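# Inverse scattering transform with poles of arbitrary number and order for the derivative NLS equation with non-zero boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the direct and inverse spectral problems for the derivative nonlinear Schrödinger (DNLS) equation with non-zero boundary conditions (NZBCs), with no assumption on the spectrum. The potentials are all functions $e^{i\phi}(1+v)$ with $\phi_x,v\in L^2$. They may have spectral singularities and infinitely many poles of unbounded order. The map from a potential to its two Weyl functions is shown to be a homeomorphism onto an explicit set, and it satisfies an exact trace formula whose terms are all non-negative. We then find a necessary and sufficient condition for a set of points with multiplicities to be a discrete spectrum, together with a Lieb–Thirring inequality that is sharp for every such spectrum. In particular, simple poles on the unit circle can accumulate at a branch point, but multiple poles cannot.

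*Keywords:* inverse scattering; derivative nonlinear Schrödinger equation; non-zero boundary conditions; Weyl function; trace formula; higher-order poles

## 1 Introduction

The DNLS equation
$$iq_t+q_{xx}-i(|q|^2q)_x=0 \tag{1}$$
models Alfvén waves in plasmas and, after a gauge transformation, short optical pulses. Waves travelling obliquely to the ambient magnetic field obey the NZBCs $|q|\to q_0>0$ as $x\to\pm\infty$. By scaling we take $q_0=1$.

The inverse scattering transform (IST) for (1) is due to Kaup and Newell [1] for the zero boundary condition (ZBC). It was extended to NZBCs with simple poles in [2, 3]. Zhang and Yan [4] formulated it as a Riemann–Hilbert problem with finitely many double poles and no spectral singularities, and obtained trace formulae and $N$-double-pole solutions. Later work treats triple poles [5] and, for the gauge-equivalent Gerdjikov–Ivanov equation, finitely many poles of any order [6]. The long-time analysis in [7] assumes finitely many simple poles and no spectral singularities.

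More is known for the ZBC. Arbitrary spectral singularities are allowed for weighted Sobolev data in [8], and the mass bounds the sum of the arguments of the eigenvalues [9, 10]. With NZBCs the renormalized mass has no sign. To our knowledge, two questions are open in that case: which spectral data occur, and which configurations of multiple poles are possible?

We answer both questions for the class
$$\mathcal X(I)=\{q=e^{i\phi}(1+v):\ \phi\text{ real},\ \ \phi_x,v\in L^2(I)\},\qquad I=\mathbb R_+\text{ or }\mathbb R .$$
This class is modelled on the space $X^0$ of Koch and Liao [11]. It contains every $q$ with $q-q_\pm\in L^2(\mathbb R_\pm)$ and $|q_\pm|=1$, and every $q$ with $|q|^2-1,\ q_x\in L^2$. In particular it contains the potentials of [4], for which $q-q_\pm$ and $|q|^2-1$ are integrable.

- Theorem 1 shows that the transform is a bijection from $\mathcal X$ onto an explicit set of data, and gives the trace formula for every potential.
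- Theorem 2 describes all discrete spectra with their multiplicities, and computes the infimum of the size of the potentials having a given one.

Theorem 1 is a result of Killip–Simon type, and we use their method of step-by-step sum rules combined with semicontinuity [12]. The closest results concern self-adjoint Dirac systems [13], measures on an arc [14], and the discrete $SU(2)$ nonlinear Fourier transform [15]. The present problem is non-self-adjoint, and it has a focusing band, a defocusing band and a gap at the same time. Our change of variables in Sec. 2.1.2 is an analogue of the Miura map [16]. We also borrow the duality for convex functionals of measures [17] and the Phragmén–Lindelöf proof of Borg–Marchenko uniqueness [18]. The versions that we need are proved below.

Equation (1) is the compatibility condition of the Lax pair [1]
$$\psi_x=X\psi,\qquad X=ik^2\sigma_3+kQ,\qquad Q=\begin{bmatrix}0&q\\-\bar q&0\end{bmatrix}, \tag{2}$$
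$$\psi_t=T\psi,\qquad T=-(2k^2+Q^2)X-ikQ_x\sigma_3, \tag{3}$$
where $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices.

Sec. 2 solves the direct and inverse problems on a half-line. Sec. 3 passes to the whole line and treats the discrete spectrum and its time evolution. Sec. 4 concludes.

## 2 IST with NZBCs and arbitrary spectral data

As in [4], let $k=\frac12(z-z^{-1})$ and $\lambda=\frac12(z+z^{-1})$. By symmetry it suffices to take $z$ in the first quadrant. Put
$$\zeta=z^2\in\mathbb C_+,\qquad \kappa=\frac i2\Big(1-\frac1\zeta\Big),\qquad \gamma=\operatorname{Im}(k\lambda)>0,\qquad f^\sharp(\zeta)=\overline{f(1/\bar\zeta)} .$$
Then $(1+\zeta)\kappa=2ik\lambda$ and $\kappa^\sharp=\zeta\kappa$. We write $\mathbb T$ for the unit circle, $\mathbb T_+=\mathbb T\cap\mathbb C_+$, and $\Omega=\{\zeta\in\mathbb C_+:|\zeta|>1\}$. The branch points $z=\pm i$ correspond to $\zeta=-1$. Locally uniform convergence of meromorphic functions refers to the chordal metric.

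With $\psi=(A,\ iB/z)^Te^{ik\lambda x}$, Eq. (2) becomes
$$A_x=\kappa(qB-A),\qquad B_x=\zeta\kappa(\bar qA-B). \tag{4}$$
If $(A,B)$ solves (4), so does $(B^\sharp,A^\sharp)$. For real $\zeta=s\ne0$, the quantity $s|A|^2+|B|^2$ is independent of $x$.

### 2.1 Direct scattering with NZBCs

#### 2.1.1 Weyl solutions, analyticity, and continuity

**Proposition 1.** *Let $q=e^{i\phi}(1+v)\in\mathcal X(\mathbb R_+)$. For $\zeta\in\mathbb C_+$, Eq. (2) has a non-zero solution $\psi_+\in L^2(\mathbb R_+)$, unique up to a factor. On each open $V\Subset\mathbb C_+$ it can be chosen analytic in $\zeta$, with $|A|+|B|\le Ce^{C\sqrt x}$. The ratio $F(x,\zeta)=B/A$ has the following properties.*

- *(a) $e^{i\phi}F-1$ is square integrable near $x=+\infty$, and tends to $0$ there uniformly on $V$.*
- *(b) $F$ is meromorphic in $\mathbb C_+$ and $F^\sharp=1/F$. In particular $|F|=1$ on $\mathbb T_+$.*
- *(c) If $\phi_n(0)\to\phi(0)$ and $(v_n,\phi_{n,x})\to(v,\phi_x)$ in $L^2$, then $F_n(0,\cdot)\to F(0,\cdot)$ locally uniformly.*

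*Proof.* For a solution of (4), the function $g=e^{i\phi}B/A-1$ satisfies
$$g_x=-2ik\lambda g+N(g),\qquad N(g)=-\kappa g^2+\kappa\big(\zeta\bar v-v(1+g)^2\big)+i\phi_x(1+g). \tag{5}$$
Consider on $[L,\infty)$ the equation
$$g(x)=-\int_x^\infty e^{2ik\lambda(y-x)}N(g)(y)\,dy. \tag{6}$$
The kernel has modulus $e^{-2\gamma(y-x)}$, so it maps $L^2$ boundedly into $L^2\cap C_0$. For large $L$, the functions $v$ and $\phi_x$ are small in $L^2(L,\infty)$. Then (6) is a contraction on a small ball of $L^2\cap C_0$, uniformly for $\zeta\in V$. Its solution is analytic in $\zeta$ and continuous in $(v,\phi_x)$.

Define $A$ by $A(L)=1$ and
$$A_x/A=\kappa(v+g+vg)\in L^2. \tag{7}$$
Put $B=e^{-i\phi}(1+g)A$, and continue $(A,B)$ to $[0,L]$ by (4). This gives $\psi_+$, its bound, (a) and (c).

The Wronskian of two $L^2$ solutions is constant and integrable, hence zero. This gives uniqueness. Uniqueness and the symmetry of (4) give (b). ∎

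We call $F(\zeta)=F(0,\zeta)$ the *Weyl function* of $q$. For the potentials of [4], $\psi_+$ is a multiple of the Jost solution $\varPhi_{+1}$.

#### 2.1.2 Deviation from the background

Fix $\zeta_0=e^{i\alpha}\in\mathbb T_+$ and put $\kappa_0=\kappa(\zeta_0)$, so that $\kappa_0^{-1}=-\cot\frac\alpha2-i$. Define
$$w(x)=q(x)F(x,\zeta_0)-1. \tag{8}$$

**Proposition 2.** *The map $q\mapsto(F(\zeta_0),w)$ is a bijection from $\mathcal X(\mathbb R_+)$ onto $\mathbb T\times L^2(\mathbb R_+)$. Its inverse is*
$$q=e^{i\phi}(1+w),\qquad \phi_x=2\operatorname{Im}(\kappa_0w),\qquad e^{-i\phi(0)}=F(\zeta_0). \tag{9}$$
*If $F_n(\zeta_0)\to F(\zeta_0)$ and $w_n\rightharpoonup w$ weakly in $L^2$, then $F_n\to F$ pointwise near $\zeta_0$.*

*Proof.* Proposition 1(a),(b) gives $w\in L^2$. At $\zeta_0$ we may normalize $\psi_+$ so that $B=\bar A$. Then $A_x/A=\kappa_0w$, and (9) holds with $\phi=2\arg A$.

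Conversely, define $q$ by (9). Then $A=\bar B=\exp\big(\frac i2\phi(0)+\kappa_0\int_0^xw\big)$ solves (4) at $\zeta_0$ and is $O(e^{C\sqrt x})$. So it is the Weyl solution, and the two maps are inverse to each other.

Now let $\|w\|_2\le M$, and use (5) with $v=w$ and $\phi$ as in (9):
$$g_x=(-2ik\lambda-2\kappa w+i\phi_x)g+(\zeta\kappa-\zeta_0\kappa_0)\bar w-(\kappa-\kappa_0)w-\kappa(1+w)g^2 .$$
For $\zeta$ near $\zeta_0$, the linear part has a propagator from $y$ to $x<y$ of modulus at most
$$e^{-2\gamma(y-x)+CM\sqrt{y-x}}\le C_Me^{-\gamma(y-x)}.$$
The source term is $O(M|\zeta-\zeta_0|)$ in $L^2$. Hence the contraction argument works on all of $\mathbb R_+$, for $\zeta$ in a disc about $\zeta_0$ whose radius depends only on $M$. By (7), the Weyl solution with $A(0)=1$ obeys $|A|+|B|\le C_Me^{C_M\sqrt x}$ on this disc.

If $w_n\rightharpoonup w$, then $e^{i\phi_n}\to e^{i\phi}$ locally uniformly and $q_n\rightharpoonup q$ in $L^2_{\rm loc}$. The solutions $(A_n,B_n)$ are locally equicontinuous in $x$. Every limit point solves (4) for $q$ and obeys the same bound, so it is the Weyl solution of $q$. ∎

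We give $\mathcal X(\mathbb R_+)$ the topology of $\mathbb T\times L^2$.

#### 2.1.3 Asymptotic behaviors

The domain $\Omega$ corresponds to the first quadrant of the $k$-plane. Let $\chi$ solve (2) with $\chi(0)=(0,1)^T$.

**Proposition 3.** *Let $k\to\infty$ with $\arg k=\pi/8$ or $3\pi/8$. Then $F/z\to0$. If $\psi_+$ is normalized by $A(0)=1$, then for each fixed $x$ the vectors $e^{-ik^2x}\psi_+$ and $e^{ik^2x}\chi$ remain bounded.*

*Proof.* Put $\eta(x)=|k|\int_0^\infty e^{-|k|^2|x-y|}|q(y)|\,dy$. We can split $q$ into a bounded function and a function of arbitrarily small $L^2$ norm. The Cauchy–Schwarz inequality then gives $\|\eta\|_\infty\to0$. Young's inequality gives $\int_0^x|kq|\,\eta\,dy\le C(1+x)$, uniformly in $k$.

The Riccati equations for $r=\psi_2/\psi_1$ and $\tilde r=\chi_1/\chi_2$ are satisfied by the solutions of
$$r(x)=k\int_x^\infty e^{2ik^2(y-x)}(\bar q+qr^2)\,dy,\qquad \tilde r(x)=k\int_0^xe^{2ik^2(x-y)}(q+\bar q\tilde r^2)\,dy .$$
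For large $|k|$ both are contractions on the unit ball of $L^\infty$, and $|r|,|\tilde r|\le2\eta$.

Since $(\log\psi_1)_x=ik^2+kqr$ and $(\log\chi_2)_x=-ik^2-k\bar q\tilde r$, both $e^{-ik^2x}\psi$ and $e^{ik^2x}\chi$ are $O(e^{C(1+x)})$. Thus $\psi\in L^2$ for large $|k|$. It follows that $\psi=\psi_+$ and $iF/z=r(0)\to0$. ∎

#### 2.1.4 The space of spectral data

**Weights.** For $\zeta\in\overline\Omega\setminus\{\zeta_0\}$ define, integrating within $\overline\Omega\setminus\{\zeta_0\}$,
$$\omega(s)=\frac{s+1}{(s-\zeta_0)(s-\bar\zeta_0)},\qquad G_+(\zeta)=4\operatorname{Im}\int_1^\zeta\omega(s)\,ds,\qquad G_-(\zeta)=4\operatorname{Im}\int_1^\zeta\frac{\omega(s)}s\,ds .$$
The variable $\tau=\zeta+1/\zeta$ maps $\Omega$ conformally onto the upper half-plane, and maps $\mathbb T_+$ onto $(-2,2)$. With $\tau_0=2\cos\alpha$, differentiation gives
$$G_+-G_-=4\arg(\tau-\tau_0),\qquad \frac d{d\beta}G_-(e^{i\beta})=\frac{2(1+\cos\beta)}{\cos\beta-\cos\alpha}. \tag{10}$$
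Moreover, $G_-$ vanishes for real $|\zeta|\ge1$ and at infinity, and $G_-=-2\cot\frac\alpha2\,\log|\zeta-\zeta_0|+O(1)$ near $\zeta_0$. By the maximum principle, $0<G_-\le G_+$ on $\Omega\cup\mathbb T_+$. Both functions are the Poisson integrals of their boundary values.

Let $\widehat\Omega$ be the closed upper $\tau$-half-plane together with $\infty$. Regarding $G_\pm$ as functions of $\tau$, put
$$c_\pm(\xi)=\frac1{2\pi}\int_{\mathbb R}\frac{1+|\xi|^2}{|\xi-u|^2}\,G_\pm(u)\,du,\qquad\xi\in\widehat\Omega .$$
By Fatou's lemma, $c_\pm:\widehat\Omega\to(0,\infty]$ are lower semicontinuous. In the interior, $c_\pm=(1+|\xi|^2)G_\pm/(2\operatorname{Im}\xi)$. At $u=s+1/s$ with real $|s|>1$, the normal derivatives of $G_\pm$ give
$$c_-(u)=\frac{2(1+u^2)}{(s-1)(u-\tau_0)},\qquad c_+(u)=s\,c_-(u)\ \text{ if } s>1. \tag{11}$$
The formula for $c_-$ extends by continuity to $u=-2$ and to $u=\infty$, where $c_-=2$. All other boundary values of $c_\pm$ are $+\infty$.

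For real $|s|>1$, define
$$h_s(\ell)=(s+1)\log\frac{s+e^{2\ell}}{s+1}-2\ell ,$$
with $h_s(\ell)=+\infty$ if $s<-1$ and $e^{2\ell}\ge|s|$. Its derivative is $2s(e^{2\ell}-1)/(s+e^{2\ell})$. So $h_s$ is convex, with minimum $h_s(0)=0$. The range of $h_s'$ is $(-2,2s)$ for $s>1$, and $(-2,\infty)$ for $s<-1$.

**Factorization.** A function $F\not\equiv0$ is of *bounded type* in $\Omega$ if it is a quotient of bounded analytic functions. By the canonical factorization theorem [19, Ch. II], a meromorphic $F$ is of bounded type exactly when
$$\log|F|=\int_{\widehat\Omega}K(\tau,\xi)\,d\mu_F(\xi),\qquad K(\tau,\xi)=\frac{1+|\xi|^2}{2\operatorname{Im}\xi}\log\left|\frac{\tau-\bar\xi}{\tau-\xi}\right|, \tag{12}$$
for a finite signed measure $\mu_F$. Here $K$ is extended to boundary points $\xi$ by continuity. The measure is unique and has three parts:

- masses $\pm2\operatorname{Im}\xi/(1+|\xi|^2)$ at the poles ($+$) and zeros ($-$);
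- the measure $\log|F|\,d\varrho$ on the boundary, where $d\varrho=du/(\pi(1+u^2))$;
- a singular boundary measure, with Jordan decomposition $\nu_+-\nu_-$.

**Definition.** The *entropy* of a function $F$ of bounded type is
$$\mathcal E(F)=\frac1\pi\int_{|s|>1}h_s\big(\log|F(s)|\big)\frac{\omega(s)}s\,ds+\sum_{\text{poles}}G_++\sum_{\text{zeros}}G_-+\int c_+\,d\nu_++\int c_-\,d\nu_- . \tag{13}$$
The zeros and poles are those in $\Omega$, counted with multiplicity. The *data space* $\mathcal F$ consists of all $F$ of bounded type with $|F|=1$ a.e. on $\mathbb T_+$ and $\mathcal E(F)<\infty$.

Every term in (13) is non-negative. If $F\in\mathcal F$, then $\mu_F$ vanishes near each point of $\mathbb T_+$. Hence $F$ extends by reflection to $\mathbb C_+$, with $F^\sharp=1/F$. It is determined by $\mu_F$ and $F(\zeta_0)$.

**Proposition 4.** *Let $F_n\in\mathcal F$ converge locally uniformly in $\Omega$ to $F\not\equiv0,\infty$, and suppose that $\liminf\mathcal E(F_n)<\infty$. Then $F\in\mathcal F$ and $\mathcal E(F)\le\liminf\mathcal E(F_n)$.*

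*Proof.* For $|u|>2$ put $H(u,\ell)=\frac12c_-(u)h_s(\ell)$. For $|u|\le2$ put $H(u,0)=0$, and $H(u,\ell)=\infty$ if $\ell\neq0$. For a finite signed measure with Lebesgue decomposition $\mu=\ell\varrho+\mu^s_+-\mu^s_-$, let
$$I(\mu)=\int H(u,\ell)\,d\varrho+\int c_+\,d\mu^s_++\int c_-\,d\mu^s_- .$$
By (11), $I(\mu_F)=\mathcal E(F)$ if $|F|=1$ a.e. on $\mathbb T_+$, and $I(\mu_F)=\infty$ otherwise.

We first bound the Legendre transform $H^*(u,\varphi)=\sup_\ell(\varphi\ell-H(u,\ell))$. Three elementary facts are needed:

- $h_s(\ell)\ge-2\ell-2\log2$ for all $|s|>1$;
- $h_s(\ell)\ge2s\ell-(s+1)\log(s+1)$ for $s>1$;
- for $s<-1$, $h_s(\ell)$ is finite only if $2\ell<\log|s|$.

Since $H^*$ is convex and $H^*(u,0)=0$, they give
$$0\le H^*(u,\varphi)\le|\varphi|\log(2+|u|)\qquad\text{for }-c_-(u)<\varphi<c_+(u). \tag{14}$$
Taking $\varphi=\pm\delta$ with $0<\delta<\min c_\pm$, we obtain $\delta\|\mu\|\le I(\mu)+C$.

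We claim that
$$I(\mu)=\sup\Big\{\int\varphi\,d\mu-\int H^*(u,\varphi)\,d\varrho:\ \varphi\in C(\widehat\Omega),\ -c_-<\varphi<c_+\Big\}. \tag{15}$$
The inequality "$\ge$" is immediate. For the converse, choose continuous functions $0<c_\pm^{(n)}<c_\pm$ that increase to $c_\pm$. A Borel function with $-c_-^{(n)}\le\varphi\le c_+^{(n)}$ is a $(|\mu|+\varrho)$-a.e. limit of continuous functions with the same bounds. By (14) and dominated convergence, such Borel functions may be used in (15).

Take $\varphi=\pm c_\pm^{(n)}$ on disjoint $\varrho$-null sets carrying $\mu_\pm^s$. Elsewhere, maximize $\varphi\ell-H^*$ pointwise. These maxima increase to $H^{**}=H$ as $n\to\infty$, and monotone convergence proves (15). Hence $I$ is weak-$*$ lower semicontinuous.

Finally, pass to a subsequence that realizes the lower limit and for which $\mu_{F_n}\to\mu$ weak-$*$. We have $\log|F_n|\to\log|F|$ in $L^1_{\rm loc}(\Omega)$. The integral of $K(\cdot,\xi)$ against a test function is continuous in $\xi\in\widehat\Omega$. So (12) holds for $F$ with $\mu_F=\mu$, and the result follows. ∎

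### 2.2 Inverse problem with NZBCs

#### 2.2.1 Uniqueness of the potential

**Proposition 5.** *Two potentials $q,\tilde q\in\mathcal X(\mathbb R_+)$ with the same Weyl function coincide.*

*Proof.* Let $Y,\tilde Y$ be the fundamental matrices of (2) that equal the identity at $x=0$. For fixed $x$, the matrix $P(k)=Y\tilde Y^{-1}$ is entire of order at most $2$.

Since the Weyl functions agree, $P=(\psi_+,\chi)(\tilde\psi_+,\tilde\chi)^{-1}$, and both factors have determinant $1$. By Proposition 3, $P$ is bounded on the rays $\arg k=\pi/8$ and $3\pi/8$. The symmetries $P(-k)=\sigma_3P(k)\sigma_3$ and $P(\bar k)=\sigma_2\overline{P(k)}\sigma_2$ extend the bound to the eight rays $\arg k=\pi/8+j\pi/4$.

The Phragmén–Lindelöf and Liouville theorems show that $P$ is constant. It equals the identity at $k=0$. Thus $Y=\tilde Y$ for all $x$, and $q=\tilde q$. ∎

#### 2.2.2 Trace formula

Call a function $A(\zeta)$ *admissible* if, with $B=A^\sharp$, the following hold.

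- (i) $A$ is analytic near $\overline{\mathbb C_+}\setminus\{0\}$. Within $\overline{\mathbb C_+}$, it satisfies $A=A(\infty)+O(1/\zeta)$ at infinity, and $A\sim c\zeta^n$ at $0$ for some $c\ne0$ and some integer $n\ge0$.
- (ii) $A$ and $B$ have no common zero in $\overline{\mathbb C_+}\setminus\{0\}$.
- (iii) $s|A(s)|^2+|B(s)|^2=s+1$ for real $s\neq0$.

Then $|A(\infty)|=1$. Let $\Gamma$ run from $-\infty$ to $-1$ along the real axis, and then along $\mathbb T_+$ to $\zeta_0$. The function $A$ has no zero on $\Gamma$. For $s<-1$ this follows from (iii). On the closed semicircle it follows from (ii), since $|A|=|B|$ there. Define
$$J(A)=2\operatorname{Re}\Big[\kappa_0^{-1}\log\frac{A(\zeta_0)}{A(\infty)}\Big],$$
where the logarithm is continued along $\Gamma$ from the value $0$ at infinity.

For $p\in\mathbb C_+\setminus\mathbb T$, put $G(p)=G_+(p)$ if $|p|>1$, and $G(p)=G_-(1/\bar p)$ if $|p|<1$.

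**Proposition 6.** *If $A$ is admissible, then $F=B/A\in\mathcal F$ and*
$$\mathcal E(F)=\frac1\pi\int_{\mathbb R}\omega(s)\log\frac{s+|F(s)|^2}{s+1}\,ds+\sum_{p}G(p)=J(A), \tag{16}$$
*where $p$ runs over the poles of $F$ in $\mathbb C_+$, with multiplicity.*

*Proof.* The function $F$ has finitely many zeros and poles, and $\log|F|$ has only logarithmic singularities on the boundary. So $F$ is of bounded type with $\nu_\pm=0$. Its zeros in $\Omega$ are the reflections of its poles in the unit disc. In the integral over $|s|<1$, substitute $s\to1/s$ and use
$$|F(1/s)|=1/|F(s)|,\qquad s^{-2}\omega(1/s)=\omega(s)/s .$$
This gives the first equality.

By (i) and (ii), the poles $p$ are the zeros of $A$, and
$$A(\zeta)=A(\infty)\prod_pb_p(\zeta)\,\exp\Big(\frac1{\pi i}\int_{\mathbb R}\frac{\log|A(s)|}{s-\zeta}\,ds\Big),\qquad b_p(\zeta)=\frac{\zeta-p}{\zeta-\bar p},$$
where the exponent is $O(1/\zeta)$ at infinity. The functional $J$ is additive over these factors. We use the identity
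$$\frac{\kappa_0^{-1}}{p-\zeta_0}-\frac{\bar\kappa_0^{-1}}{p-\bar\zeta_0}=-2i\,\omega(p). \tag{17}$$
For real $p$, it shows that the exponential factor contributes $-\frac2\pi\int\omega\log|A|\,ds$. By (iii), this is the integral in (16).

The function $p\mapsto J(b_p)$ is continuous on the simply connected set $\mathbb C_+\setminus\Gamma$, and tends to $0$ as $p\to1$. Locally, and up to a constant, it equals
$$2\operatorname{Re}\big[\kappa_0^{-1}\log(p-\zeta_0)-\bar\kappa_0^{-1}\log(p-\bar\zeta_0)\big].$$
By (17), $J(b_p)=4\operatorname{Im}\int_1^p\omega$ along any path avoiding $\Gamma$. For $|p|>1$ this is $G_+(p)$. For $|p|<1$, the substitution $s\to1/\bar s$ turns it into $G_-(1/\bar p)$. ∎

Now let $q$ be continuous on $[0,L]$, and let $(A,A^\sharp)$ solve (4) with every $A(x,\cdot)$ admissible. Suppose that $A$ is jointly continuous on $[0,L]\times(\Gamma\cup\{\infty\})$, and that
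$$\partial_xA(x,\infty)=\tfrac i2(|q|^2-1)A(x,\infty). \tag{18}$$
Put $F=A^\sharp/A$ and define $w$ by (8). Then $\partial_x\log A(x,\zeta_0)=\kappa_0w$ and $|q|=|1+w|$. Since $\operatorname{Re}(i\kappa_0^{-1})=1$, we find
$$\partial_xJ(A)=2\operatorname{Re}w-(|q|^2-1)=-|w|^2 .$$
Proposition 6 now gives the step-by-step trace formula
$$\mathcal E(F(0,\cdot))=\int_0^L|w|^2dx+\mathcal E(F(L,\cdot)). \tag{19}$$

**Proposition 7.** *For every $q\in\mathcal X(\mathbb R_+)$ we have $F\in\mathcal F$ and $\mathcal E(F)\le\|w\|_2^2$.*

*Proof.* First let $w$ be smooth, vanish for $x\ge L$, and omit the value $-1$. Let $(A,B)$ solve (4) with $A=\bar B=e^{i\phi(L)/2}$ for $x\ge L$, where $\phi$ is as in (9). This is the Weyl solution. It is analytic for $\zeta\neq0$ and satisfies $B=A^\sharp$, (ii) and (iii).

To check (i), put $Z=B-\bar qA$. Then $Z(L)=0$ and
$$A_x=\kappa\big((|q|^2-1)A+qZ\big),\qquad Z_x=-(\zeta\kappa+\kappa|q|^2)Z-\big(\bar q_x+\kappa\bar q(|q|^2-1)\big)A .$$
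For $\zeta\in\overline\Omega$, the factor $\kappa$ is bounded and $\operatorname{Re}(\zeta\kappa)\le0$. Gronwall's inequality, applied backward from $L$, bounds $A$, $Z$ and $A_x$ uniformly. One integration by parts in the Duhamel formula for $Z$ then gives $Z=O(1/\zeta)$.

Hence, uniformly in $x$, we have $A=A(x,\infty)+O(1/\zeta)$ with (18), and $B\to\bar qA(x,\infty)$. By symmetry, $A\to q\,\overline{A(x,\infty)}\ne0$ as $\zeta\to0$. Thus (19) applies. Since $F(L,\cdot)$ is a unimodular constant, $\mathcal E(F)=\|w\|_2^2$.

Such functions $w$ are dense in $L^2$. Indeed, the range of a smooth $w$ has zero area, so $cw$ omits $-1$ for some $c\in\mathbb C$ arbitrarily close to $1$. Propositions 1(c) and 4 finish the proof. ∎

#### 2.2.3 Reflectionless potentials: rational data

The reflectionless potentials of [4] have rational Weyl functions. We now solve the inverse problem for rational data of any degree. Call a rational function $F$ *regular* if $F^\sharp=1/F$, if $F$ has no pole on $\mathbb R\cup\{\infty\}$, and if
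$$\frac{s+|F(s)|^2}{s+1}>0\qquad\text{for all }s\in\mathbb R, \tag{20}$$
where the value at $s=-1$ is understood as a limit.

**Proposition 8.** *A regular $F$ is the Weyl function of a smooth $q\in\mathcal X(\mathbb R_+)$ with $\|w\|_2^2\le\mathcal E(F)$.*

*Proof.* Let $n=\deg F$. Since $F^\sharp=1/F$, we can write $F=\tilde R/R$ with coprime polynomials $R$ and $\tilde R=\zeta^nR^\sharp$, where $\deg R=n$.

By (20), the function $(s|R|^2+|\tilde R|^2)/(s+1)$ of real $s$ is a positive polynomial of degree $2n$. Its zeros are invariant under $\zeta\to1/\bar\zeta$. So it equals $|D(s)|^2$, where the polynomial $D$ has $n$ zeros in the lower half-plane and $\zeta^nD^\sharp=D$. Then $A_0=R/D$ is admissible, and $F=A_0^\sharp/A_0$.

On the finite-dimensional space $\{P/D:\deg P\le n\}$, consider the ordinary differential equation
$$A_x=\kappa(qA^\sharp-A),\qquad q(x):=\frac{A(x,0)}{\overline{A(x,\infty)}},\qquad A(0,\cdot)=A_0 . \tag{21}$$
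The choice of $q$ makes $qA^\sharp-A$ vanish at $\zeta=0$. So the right side lies in the same space, and a local solution exists.

The pair $(A,A^\sharp)$ solves (4), so (ii) and (iii) persist. By (iii), $|A(x,\infty)|=1$ and $|A(x,s)|^2\le2$ for $s\ge1$. Hence the solution is bounded and global, and $q$ is smooth. Letting $\zeta\to\infty$ in (21) gives (18).

Formula (19) now gives $\int_0^L|w|^2\le\mathcal E(F)$ for every $L$. With $\phi=2\arg A(x,\zeta_0)$, formula (9) holds, so $q\in\mathcal X(\mathbb R_+)$. Since $(A,A^\sharp)$ is bounded in $x$, it is the Weyl solution. ∎

**Proposition 9.** *For each $F\in\mathcal F$ there are regular $F_n$ such that $F_n\to F$ uniformly near $\zeta_0$ and $\limsup\mathcal E(F_n)\le\mathcal E(F)$.*

*Proof.* We make three successive approximations. In the first two we keep $F(\zeta_0)$ fixed and approximate $\mu_F$ weak-$*$ by measures that vanish in a fixed neighborhood of $\zeta_0$. By (12) and reflection, the functions then converge uniformly on a fixed disc about $\zeta_0$.

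*Step 1.* Keep only finitely many zeros and poles. This does not increase $\mathcal E$.

*Step 2.* Let $\ell=\log|F|$ on the boundary. Multiply $\ell$ by a number $\theta<1$ close to $1$, and by the indicator function of $\{|\ell|\le n,\ 2+1/n\le|u|\le n\}$. By convexity this does not increase $\mathcal E$. Afterwards $2\ell\le\theta\log|s|$ for $s<-1$. We may therefore mollify $\ell$, and the entropy converges by dominated convergence.

The measures $\nu_\pm$ are carried by the boundary sets where $c_\pm<\infty$, and the restrictions of $c_\pm$ to these sets are continuous by (11). Approximate $\nu_\pm$ by finite sums of point masses in $\{2<|u|<\infty\}$, and then by measures $\ell_\pm\varrho$ with $0\le\ell_\pm\in C_c^\infty(\{|u|>2\})$. This can be done with $\ell_+$ supported in $u>2$, and with $\int c_\pm\ell_\pm\,d\varrho\to\int c_\pm\,d\nu_\pm$. Since $-c_-\le\partial_\ell H\le c_+$,
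$$H(u,\ell+\ell_+-\ell_-)\le H(u,\ell)+c_+\ell_++c_-\ell_- .$$
We may thus assume that $\nu_\pm=0$, that $\ell\in C_c^\infty(\{|s|>1\})$, and that $e^{2\ell}<|s|$ for $s<-1$.

*Step 3.* Now $F=\mathcal Be^f$. Here $\mathcal B$ is a quotient of finite Blaschke products in $\tau$, so it is rational in $\zeta$ and unimodular on $\mathbb R\cup\mathbb T$. Up to an imaginary constant, $f$ is the Schwarz integral in $\mathbb C_+$ of $\ell$, extended by $\ell(1/s)=-\ell(s)$.

Thus $f^\sharp=-f$, and $f$ is smooth on the closed unit disc of the variable $y=(\zeta-i)/(\zeta+i)$. Note that $y^\sharp=-y$. Approximate $f$ in $C^1$ by polynomials $f_n$ in $y$, symmetrized so that $f_n^\sharp=-f_n$. Put
$$F_n=\mathcal B\Big(\frac{2M_n+f_n}{2M_n-f_n}\Big)^{M_n},$$
with integers $M_n\to\infty$.

For large $n$, the function $F_n$ is rational, satisfies $F_n^\sharp=1/F_n$, and has the same zeros and poles in $\overline{\mathbb C_+}$ as $F$. Also $F_n/F\to1$ in $C^1$ on the closed $y$-disc. Since $|F_n(-1)|=|F(-1)|=1$, both $|F_n|^2-|F|^2$ and $(|F_n|^2-|F|^2)/(s+1)$ tend to $0$ uniformly on $\mathbb R$.

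Hence (20) holds for large $n$, and $h_s(\log|F_n|)\to h_s(\ell)$ uniformly on $|s|>1$. As $\omega(s)/s$ is integrable there, $\mathcal E(F_n)\to\mathcal E(F)$. ∎

#### 2.2.4 Reconstruction of the potential

**Theorem 1.** *The map $q\mapsto F$ is a bijection from $\mathcal X(\mathbb R_+)$ onto $\mathcal F$, and*
$$\int_0^\infty|w(x)|^2\,dx=\mathcal E(F). \tag{22}$$
*It is a homeomorphism: $q_n\to q$ if and only if $F_n\to F$ locally uniformly in $\mathbb C_+$ and $\mathcal E(F_n)\to\mathcal E(F)$. The potential $q$ is the limit in $\mathcal X(\mathbb R_+)$ of the potentials (21) built from the rational approximations in Proposition 9.*

*Proof.* By Propositions 5 and 7, the map is injective and takes values in $\mathcal F$.

Let $F\in\mathcal F$. Take $F_n$ from Proposition 9, and the potentials $q_n$ from Proposition 8. A subsequence of $w_n$ converges weakly to some $w$, and
$$\|w\|_2^2\le\limsup\|w_n\|_2^2\le\mathcal E(F).$$
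Define $q$ by (9). By Proposition 2, its Weyl function equals $F$ near $\zeta_0$, hence everywhere. So the map is onto.

Proposition 7 gives the reverse inequality $\mathcal E(F)\le\|w\|_2^2$. This proves (22), and shows that the subsequence converges strongly. By injectivity the whole sequence converges.

Continuity of the map follows from Proposition 1(c) and (22). Continuity of its inverse follows from the weak compactness argument just given. ∎

The data are free. The phase $F(\zeta_0)$, two disjoint sets of zeros and poles with multiplicities, the boundary modulus on $|s|>1$, and the singular measure can be prescribed independently. The only constraint is that (13) be finite.

For example, let $q=0$ on $[0,d]$ and $q=1$ for $x>d$. Then (4) gives $F=e^{id(\tau-2)/2}$, so $\nu_-$ is a mass $d/2$ at infinity and $\mathcal E(F)=d$. On the other side of (22), $w=-1$ on $[0,d]$ and $w=0$ elsewhere. Thus the singular terms in (13) cannot be omitted.

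## 3 Discrete spectrum with poles of arbitrary order

### 3.1 Spectral data on the whole line

Let $q\in\mathcal X(\mathbb R)$, and write $A_+,B_+,F_+$ for the objects of Sec. 2. Let $(A_-,B_-)(x)$ be the Weyl solution of the potential $\overline{q(-\,\cdot\,)}$, evaluated at $-x$, and put $F_-=B_-/A_-$. Then
$$\psi_-=(iB_-/z,\ A_-)^Te^{-ik\lambda x}$$
solves (2) and lies in $L^2(\mathbb R_-)$.

The class $\mathcal X(\mathbb R)$ imposes no matching condition at $x=0$. So Theorem 1 shows that **the map $q\mapsto(F_+,F_-)|_{x=0}$ is a bijection from $\mathcal X(\mathbb R)$ onto $\mathcal F\times\mathcal F$**, and a homeomorphism for the product topologies.

The eigenvalues in $\mathbb C_+$ are the zeros of the Wronskian
$$W=\det(\psi_+,\psi_-)=A_+A_-+B_+B_-/\zeta . \tag{23}$$
By Proposition 3, $W\not\equiv0$. Let $m(\zeta)$ be the order of vanishing of $W$ at $\zeta$. Then $m(1/\bar\zeta)=m(\zeta)$.

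For the potentials of [4], the Jost normalization gives $s_{11}=W/(1+1/\zeta)$. So $m$ is the order of the pole in the Riemann–Hilbert problem. The case studied in [4] is $m=2$ on a finite set and $m=0$ elsewhere.

For any $m:\mathbb C_+\to\{0,1,2,\dots\}$ with $m(\zeta_0)=0$, define
$$\mathcal G(m)=\sum_{\zeta\in\Omega}m\,(G_++G_-)+\sum_{\zeta\in\mathbb T_+}\Big(\Big\lfloor\frac m2\Big\rfloor G_++\Big\lceil\frac m2\Big\rceil G_-\Big),$$
where the sums run over the support of $m$. We now use (8), with $F=F_+$, for all $x\in\mathbb R$.

### 3.2 A bound on the poles

**Proposition 10.** *If $q\in\mathcal X(\mathbb R)$ and $m(\zeta_0)=0$, then $w\in L^2(\mathbb R)$ and $\mathcal G(m)\le\|w\|^2_{L^2(\mathbb R)}$.*

*Proof.* Fix $V\Subset\mathbb C_+$ and a large $L$. Solve (6) on $(-\infty,-L]$, with $-L$ as the upper limit of integration. The same contraction argument gives $g\in L^2\cap C_0$. By (7) we obtain a solution $\hat\psi$, analytic on $V$, with $|\log|\hat A||\le C\sqrt{|x|}$.

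As $x\to-\infty$, the solution $\hat\psi$ grows exponentially while $\psi_-$ decays. Hence $\psi_+=a\hat\psi+b\psi_-$ with analytic coefficients, and $a=W/\det(\hat\psi,\psi_-)$ has the same zeros as $W$. Uniformly on compact subsets of $V$,
$$(A_+,\ e^{i\phi}B_+)/\hat A=a\,(1,\ 1+g)+O(e^{-\gamma|x|}),\qquad x\to-\infty . \tag{24}$$
At $\zeta_0$ this gives $w\in L^2(\mathbb R)$. Away from the eigenvalues it gives $e^{i\phi}F_+\to1$. By Proposition 1(a), $e^{-i\phi}F_-\to1$ on all of $V$.

By (24) and Hurwitz's theorem, exactly $m(\zeta_1)$ poles of $F_+(x,\cdot)$ tend to each eigenvalue $\zeta_1$ as $x\to-\infty$. Theorem 1, applied on $[x,\infty)$, gives
$$\sum_{\text{poles }p\text{ of }F_+(x,\cdot)}G(p)\le\|w\|^2_{L^2(\mathbb R)} . \tag{25}$$
In the limit, a pair $\zeta_1\in\Omega$ and $1/\bar\zeta_1$ contributes $m\,(G_++G_-)(\zeta_1)$ to the left side.

For $\zeta_1\in\mathbb T_+$ we must determine from which side the poles approach. Take a small disc $\Delta\ni\zeta_1$, invariant under $\zeta\to1/\bar\zeta$, with no other eigenvalue in its closure. Let $n_+$ and $n_-$ be the numbers of poles and zeros of $F_+(x,\cdot)$ in $\Delta\cap\Omega$. By symmetry, $n_++n_-=m(\zeta_1)$ for large $-x$.

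Consider $\Theta=-F_+F_-/\zeta$ on the boundary of $\Delta\cap\Omega$.

- On the part lying in $\partial\Delta$, $\Theta$ is close to $-1/\zeta$, so it is not real.
- On the part lying in $\mathbb T_+$, we have $|\Theta|=1$. By (23), $\Theta=1$ only at $\zeta_1$.

The closed image curve therefore meets $(0,\infty)$ for exactly one parameter value. Its winding number about $0$ is then $-1$, $0$ or $1$. Since $F_-$ has no zeros or poles in $\Delta$, the argument principle gives $|n_+-n_-|\le1$.

Thus $n_+\ge\lfloor m/2\rfloor$. As $G_+\ge G_-$, the eigenvalue $\zeta_1$ contributes at least $\lfloor m/2\rfloor G_++\lceil m/2\rceil G_-$ to (25) in the limit. Summing over any finite set of eigenvalues proves the claim. ∎

### 3.3 Potentials with prescribed poles

**Proposition 11.** *Suppose that $m(1/\bar\zeta)=m(\zeta)$, $m(\zeta_0)=0$ and $\mathcal G(m)<\infty$. For every $\varepsilon>0$ there is a $q\in\mathcal X(\mathbb R)$ with multiplicity function $m$ and $\|w\|^2_{L^2(\mathbb R)}\le\mathcal G(m)+\varepsilon$.*

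*Proof.* We take $q=1$ for $x<0$, so that $F_-=1$ at $x=0$. By (23), the eigenvalues are the zeros of $F_++\zeta$, with their multiplicities. We look for $F_+$ in the form
$$F=\frac{1+\zeta U}{1-U},\qquad U^\sharp=-\zeta U .$$
Then $F^\sharp=1/F$ and
$$F+\zeta=\frac{1+\zeta}{1-U},\qquad\frac{s+|F|^2}{s+1}=\frac{1+s|U|^2}{|1-U|^2}\quad(s\in\mathbb R). \tag{26}$$
So the eigenvalues are the poles of $U$, and the poles of $F$ are the roots of $U=1$.

Since $\mathcal G(m)<\infty$, the support of $m$ is discrete in $\mathbb C_+$. List its points in $\Omega\cup\mathbb T_+$ as $\zeta_1,\zeta_2,\dots$, and put $m_j=m(\zeta_j)$. Let $D_j$ be a polynomial with zero set $\{\zeta_j,1/\bar\zeta_j\}$, each zero having order $m_j$. Write $d_j=\deg D_j$, and normalize so that $\zeta^{d_j}D_j^\sharp=D_j$. Then
$$U_j=i(\zeta+1)^{d_j-1}/D_j$$
satisfies $U_j^\sharp=-\zeta U_j$.

Put $U^{(n)}=\sum_{j\le n}\epsilon_jU_j$, where the real numbers $\epsilon_j\ne0$ will be chosen inductively. Let $F_n$ be the corresponding function, with $F_0=1$. We require $(1+|s|)|U^{(n)}(s)|<\frac12$ on $\mathbb R$, with a positive margin. Then $F_n$ is regular by (26), and $\mathcal E(F_n)$ is given by (16).

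Let $\epsilon_n\to0$. The integral in (16) tends to that of $F_{n-1}$, by (26) and dominated convergence. After multiplication by $D_1\cdots D_n$, the equation $U^{(n)}=1$ is polynomial with a fixed leading coefficient. So $m_n$ of its roots tend to each zero of $D_n$, and the others tend to the poles of $F_{n-1}$. If $\zeta_n\in\Omega$, it follows that
$$\mathcal E(F_n)\to\mathcal E(F_{n-1})+m_n(G_++G_-)(\zeta_n).$$

If $\zeta_n=z_n^2\in\mathbb T_+$, write the new roots as $\zeta_ne^{i\delta}$. They satisfy $\delta^{m_n}=\epsilon_nc\,(1+o(1))$, where
$$c=\frac{\lim_{\delta\to0}\delta^{m_n}z_nU_n(\zeta_ne^{i\delta})}{z_n-z_nU^{(n-1)}(\zeta_n)} .$$
Every $zU_j$ is purely imaginary on $\mathbb T_+$. So the numerator is non-zero and purely imaginary, while the denominator has real part $\operatorname{Re}z_n>0$. Hence $c\notin\mathbb R$.

The $2m_n$ solutions of $\delta^{m_n}=\pm c$ are therefore non-real, and they are symmetric under $\delta\to-\delta$. Exactly $m_n$ of them have $\operatorname{Im}\delta<0$. For one of the two signs of $\epsilon_n$, at most $\lfloor m_n/2\rfloor$ new roots thus lie in $\Omega$. We choose that sign.

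In both cases, for small $|\epsilon_n|$, the increment $\mathcal E(F_n)-\mathcal E(F_{n-1})$ is at most the term of $\zeta_n$ in $\mathcal G(m)$ plus $2^{-n-1}\varepsilon$.

If the $\epsilon_n$ decrease fast enough, $U^{(n)}$ converges locally uniformly to a meromorphic function $U$ with exactly the prescribed poles. We can also make $|U(\zeta_0)|$ as small as we wish. Proposition 4 gives $F\in\mathcal F$ and $\mathcal E(F)\le\mathcal G(m)+\varepsilon/2$. Theorem 1 then supplies $q$ on $\mathbb R_+$.

For $x<0$, Eq. (5) at $\zeta_0$ reads $w_x=2\gamma w-\kappa_0w^2$, with $w(0)=F(\zeta_0)-1$. Hence $\|w\|^2_{L^2(\mathbb R_-)}=O(|U(\zeta_0)|^2)$, which can be made smaller than $\varepsilon/2$. ∎

**Theorem 2.** *Let $m:\mathbb C_+\to\{0,1,2,\dots\}$ satisfy $m(1/\bar\zeta)=m(\zeta)$. Then $m$ is the multiplicity function of the discrete spectrum of some $q\in\mathcal X(\mathbb R)$ if and only if*
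$$\sum_{\zeta\in\Omega}m(\zeta)\arg\zeta+\sum_{\substack{0<\beta<\pi\\ m(e^{i\beta})\ge1}}\left(\Big\lfloor\frac{m(e^{i\beta})}2\Big\rfloor\beta+\beta(\pi-\beta)^3\right)<\infty . \tag{27}$$
*In that case, for every $\zeta_0\in\mathbb T_+$ with $m(\zeta_0)=0$,*
$$\inf\Big\{\|w\|^2_{L^2(\mathbb R)}:\ q\in\mathcal X(\mathbb R)\text{ has multiplicity function }m\Big\}=\mathcal G(m). \tag{28}$$

*Proof.* Either side of the equivalence forces the support of $m$ to be discrete in $\mathbb C_+$. Choose $\zeta_0$ outside it.

Away from a neighborhood of $\zeta_0$, we have $G_+\asymp\arg\zeta$ on $\overline\Omega$. Near $[1,\infty)$ and near infinity, this follows from $\omega>0$ on $[1,\infty)$ and the expansion $\omega=s^{-1}+O(s^{-2})$, whose coefficients are real. Elsewhere both functions are continuous and positive, since $G_+=4\pi$ on $(-\infty,-1]$.

In the same region, (10) gives $G_-(e^{i\beta})\asymp\beta(\pi-\beta)^3$. Since $0\le G_-\le G_+$, condition (27) is equivalent to $\mathcal G(m)<\infty$. Propositions 10 and 11 now give both assertions. ∎

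For example:

- Every finite symmetric configuration of poles occurs, with any orders.
- There is a potential whose poles are exactly the points $\zeta=e^{i/n^3}$, $n\ge1$, with order $n$ at the $n$th point.
- Simple poles at the points $\zeta=-e^{-in^{-a}}$, $n\ge1$, with $a>0$, occur if and only if $a>1/3$.
- Only finitely many multiple poles lie in a sector $\arg\zeta\ge\beta_0>0$. So the double poles on the circle studied in [4] can accumulate at $z=\pm1$, but never at the branch points $z=\pm i$.

### 3.4 Time evolution

**Proposition 12.** *Let $q$ be a smooth solution of (1) on $\mathbb R\times[0,t_0]$. Suppose that $q,q_x,q_{xx}$ are bounded and that $q(\cdot,t)\in\mathcal X(\mathbb R)$ for each $t$. Then the Weyl solutions can be chosen to satisfy (3), and $m$ is independent of $t$. If $m(\zeta_0)=0$, then $\|w\|_{L^2(\mathbb R)}$ is also independent of $t$.*

*Proof.* Extend $\psi_\pm$ from $t=0$ to simultaneous solutions of (2) and (3). Since $T$ is bounded, $|\psi_\pm(x,t)|\le e^{Ct}|\psi_\pm(x,0)|$. So they remain Weyl solutions. Their Wronskian is constant because $X$ and $T$ are traceless, and hence $m$ is constant.

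At $\zeta_0$ we have $|w|^2=|q|^2-1-2\operatorname{Re}\big(\kappa_0^{-1}\partial_x\log A_+\big)$. Equations (1) and (3) then give $(|w|^2)_t=j_x$, where
$$j=\tfrac32|q|^4-2\operatorname{Im}(\bar qq_x)-2\operatorname{Re}\Big[(|q|^2-2k^2)\Big(\frac{ik\lambda}{\kappa_0}+w\Big)+iq_xF_+\Big]_{\zeta=\zeta_0}.$$
By (9), the functions $w,w_x,w_{xx}$ are bounded. Since $w\in L^2$, it follows that $w$, $w_x$ and $q_x$ tend to $0$ as $|x|\to\infty$. Thus $j$ is bounded and has the same limit at both ends. Integrating over $[-L,L]\times[0,t]$ and letting $L\to\infty$ completes the proof. ∎

*Remark.* Both sides of the inequality in Proposition 10 are therefore constants of motion.

## 4 Conclusions and discussions

We have solved the direct and inverse spectral problems for the DNLS equation with NZBCs on the whole class $\mathcal X$. Compared with [4] and its extensions to higher-order poles, no weighted decay is required, and there is no restriction on the number of poles, their orders, or spectral singularities. The range of the transform is determined exactly. The trace formula (22) holds for every potential, and (27) and (28) describe all discrete spectra together with the optimal bound on them.

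These results concern the transform and its conserved quantities. We have not treated the ZBC, and Theorem 2 does not address eigenvalues embedded in the continuous spectrum. Proposition 12 assumes that a smooth solution is given, and we make no claim about well-posedness of (1) in $\mathcal X$.
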